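# A short construction of a Looijenga pair with non-arithmetic automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Torres proved that there is a negative definite Looijenga pair whose automorphism group is not commensurable with an arithmetic group. We give a short proof by blowing up eighteen explicit points on a toric surface. One inequality between intersection numbers shows that the automorphism group has more than one end. The group also contains $\mathbb Z^2$, and no arithmetic group has both properties.

## 1. Introduction

We work over $\mathbb C$. A *Looijenga pair* $(Y,D)$ is a smooth projective surface $Y$ with a connected singular nodal curve $D\in|-K_Y|$. It is *negative definite* if the intersection matrix of the components of $D$ is negative definite. When $D$ has at least three components, as it will here, $\operatorname{Aut}(Y,D)$ is the group of automorphisms of $Y$ that preserve each component.

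An *arithmetic group* is a subgroup $G\subset H(\mathbb Q)$, where $H\subset \mathrm{GL}_n$ is an algebraic group over $\mathbb Q$, such that $G\cap H(\mathbb Z)$ has finite index in both $G$ and $H(\mathbb Z)$. Two groups are *commensurable* if they have isomorphic subgroups of finite index.

**Theorem** (Li–Torres [LT, Theorem 1.4]). *There is a negative definite Looijenga pair $(Y,D)$ such that $\operatorname{Aut}(Y,D)$ is not commensurable with an arithmetic group. The same holds for $\operatorname{Aut}(Y)$.*

### Previous work

Answering a question of Mazur, Totaro [T] found K3 surfaces whose automorphism groups are not commensurable with arithmetic groups. He used the following criterion. Let $\Lambda$ be a lattice of signature $(1,m)$ with $m\ge3$. If a subgroup of infinite index in $O(\Lambda)$ contains $\mathbb Z^{m-1}$ with infinite index, then it is not commensurable with an arithmetic group. The proof rests on the structure theory of algebraic groups and a theorem of Prasad on lattices.

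Li and Torres verify Totaro's criterion for a Looijenga pair. They use the surjectivity of the period map, the root system of a pair bounded by seven $(-2)$-curves, the Weyl chamber theorem of [GHK], and two elliptic fibrations with the Shioda–Tate formula. Theirs is the only earlier proof I know.

Recently Dinh, Oguiso, Yu and Zhou [DOYZ] constructed rational surfaces with discrete, non-finitely generated automorphism groups. These surfaces dominate the blow-up of a $4\times4$ grid in $\mathbb P^1\times\mathbb P^1$. They therefore have no anticanonical curve and do not give the Theorem.

### What is new

The example and the proof are new, and they use none of the tools just listed. The example has an additional property: its automorphism group has more than one end. This follows from a single inequality (Lemma 3), without determining the group or the nef cone. Our surface has larger Picard number than those of [LT], and we make no claim about their particular examples.

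Two ideas in the construction are borrowed. As in [LT], a copy of $\mathbb Z^2$ comes from translations of an elliptic surface that have finite order on a singular fibre. As in Blanc [B], automorphisms that fix a curve pointwise are lifted to blow-ups at points of that curve.

### Results used

Besides basic surface theory, the proof uses three standard facts.

**(A) Borel–Serre duality** ([BS, §11.4]; see also [Se, §1]). Every arithmetic group has a torsion-free subgroup of finite index. A torsion-free arithmetic group $G$ satisfies $H^i(G,\mathbb ZG)=0$ unless $i$ is the cohomological dimension of $G$.

**(E) Elliptic surfaces** [Si, Chapters III–IV]. On a relatively minimal elliptic surface with a zero section, translation by a section is an automorphism. The smooth locus of each fibre is an algebraic group, on which this automorphism is translation by the point where the section meets the fibre.

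**(T) Toric surfaces** [CLS, Chapters 4, 6, 10]. Let $B_u$ be the boundary components of a smooth projective toric surface, indexed by the primitive generators $u\in\mathbb Z^2$ of the rays of its fan. They generate the Picard group, and their sum is anticanonical. For a nef divisor $N$ and a component $B_v$, there are effective divisors $C_0,C_1\in|N|$ with
$$C_0-C_1=(N\cdot B_v)\sum_u\det(v,u)\,B_u .$$
Indeed, the side of the polygon of $N$ with normal $v$ has lattice length $N\cdot B_v$. Take the divisors of the monomial sections given by its two endpoints.

## 2. An obstruction to arithmeticity

Call a subset $A$ of a group $\Gamma$ *almost invariant* if, for each $s\in\Gamma$, there are only finitely many $g\in\Gamma$ such that exactly one of $g$ and $gs$ lies in $A$. The group has *more than one end* if it has an infinite almost invariant subset with infinite complement. The next lemma is the classical link between ends and $H^1(G,\mathbb ZG)$, combined with (A).

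**Lemma 1.** *A group $\Gamma$ that contains $\mathbb Z^2$ and has more than one end is not commensurable with an arithmetic group.*

*Proof.* Otherwise some subgroup $G\subset\Gamma$ of finite index is isomorphic to a torsion-free arithmetic group. It contains a copy of $\mathbb Z^2$, so its cohomological dimension is at least $2$. By (A), $H^1(G,\mathbb ZG)=0$.

Let $A\subset\Gamma$ be almost invariant, and let $\chi\colon G\to\mathbb Z$ be the indicator function of $A\cap G$. Let $G$ act on functions $G\to\mathbb Z$ by $(s\psi)(g)=\psi(gs)$. The finitely supported functions form a module isomorphic to $\mathbb ZG$, and $s\mapsto s\chi-\chi$ is a cocycle with values in it. Hence there is a finitely supported $\psi$ with $s\chi-\chi=s\psi-\psi$ for all $s\in G$. Thus $\chi-\psi$ is constant.

After replacing $A$ by its complement if necessary, $A\cap G$ is therefore finite. By almost invariance, $A$ meets each of the finitely many cosets $Gs\subset\Gamma$ in a finite set. So every almost invariant subset is finite or has finite complement, a contradiction. ∎

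## 3. The surface

### A pencil of cubics

Let $\zeta=e^{2\pi i/7}$ and $\omega=e^{2\pi i/3}$, and put
$$f=z^3+(y+\zeta x)(y+\zeta^2x)(y+\zeta^4x).$$
On $x=0$ and $y=0$ this restricts to $z^3+y^3$ and $z^3+x^3$. So the cubic $f=0$ meets the triangle $xyz=0$ in nine distinct points $p_1,\dots,p_9$, three on each side and none at a vertex. Number them so that $p_k=(0:1:-\omega^k)$ for $k=1,2,3$.

Let $X$ be the blow-up of $\mathbb P^2$ at these points. The pencil spanned by $f$ and $xyz$ makes $X$ a relatively minimal elliptic surface, and the exceptional curves $E_1,\dots,E_9$ are sections. The strict transform $\Delta$ of the triangle is a fibre consisting of three $(-2)$-curves.

**Lemma 2.** *There is a subgroup $T\cong\mathbb Z^2$ of $\operatorname{Aut}(X)$ that fixes $\Delta$ pointwise.*

*Proof.* First, all fibres other than $\Delta$ are irreducible. Otherwise some $f+\lambda xyz$ has a linear factor, which we may write as $z+\alpha x+\beta y$. Restricting to the three sides gives $\alpha^3=\beta^3=1$ and $\alpha/\beta\in\{\zeta,\zeta^2,\zeta^4\}$, which is impossible.

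Take $E_3$ as the zero section, and let $\tau_1,\tau_2$ be the translations by $E_1,E_2$. The identity component of the smooth locus of $\Delta$ is the side $x=0$ minus its two vertices. It is the group $\mathbb C^*$ with coordinate $-z/y$, and $E_1,E_2$ meet it at $\omega,\omega^2$. By (E), the abelian group $T=\langle\tau_1^3,\tau_2^3\rangle$ fixes $\Delta$ pointwise.

Suppose that $\tau_1^m\tau_2^n=1$. Then $Z=m(E_1-E_3)+n(E_2-E_3)$ is linearly trivial on the generic fibre, so it is linearly equivalent to a combination of fibre components. But $Z$ is orthogonal to every fibre component, since $E_1,E_2,E_3$ meet the same component of each fibre. Hence
$$0=Z^2=-m^2-n^2-(m+n)^2,$$
and $m=n=0$. ∎

### Adding an involution

The fan of $\mathbb P^2$ has rays generated by $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(-1,-1)$. The matrix
$$\sigma=\begin{pmatrix}39&19\\-80&-39\end{pmatrix}$$
satisfies $\sigma^2=1$. It sends these three vectors to $(39,-80)$, $(19,-39)$ and $(-58,119)$. It was chosen only so that
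$$|\det(v_i,\sigma v_j)|\ge19\qquad\text{for all }i,j. \tag{1}$$

Let $S$ be the minimal resolution of the complete toric surface whose six rays are generated by the $v_i$ and the $\sigma v_i$. Let $B=\sum B_u$ be the boundary of $S$. The matrix $\sigma$ preserves the six-ray fan, so it induces an involution of $S$, again written $\sigma$. The toric morphism $S\to\mathbb P^2$ is a sequence of blow-ups at nodes of the boundary, so we may regard the $p_i$ as points of $S$. They lie on the curves $B_{v_j}$, and the points $\sigma p_i$ lie on the curves $B_{\sigma v_j}$.

**Definition.** Let $\pi\colon Y\to S$ be the blow-up of the eighteen points $p_i$ and $\sigma p_i$, with exceptional curves $E_i$ and $E_i'$ respectively. Let $D$ be the strict transform of $B$, and put $\Gamma=\operatorname{Aut}(Y)$.

We record four properties.

**(a) $(Y,D)$ is a negative definite Looijenga pair.** We blew up distinct smooth points of $B$, so $D$ is an anticanonical cycle of smooth rational curves. The components indexed by the $v_j$ are the strict transforms of the components of $\Delta$. They have self-intersection at most $-2$, and at least one has self-intersection at most $-3$, since $S\neq\mathbb P^2$. By symmetry the same holds for the components indexed by the $\sigma v_j$. The remaining components have self-intersection at most $-2$ because the resolution is minimal. Numbering the components cyclically, we get
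$$\Big(\sum c_kD_k\Big)^2=-\sum(c_k-c_{k+1})^2+\sum(D_k^2+2)\,c_k^2<0$$
unless all $c_k$ vanish.

**(b) $\Gamma$ preserves $D$, so $\operatorname{Aut}(Y,D)$ has finite index in $\Gamma$.** An effective divisor with negative definite support is the only member of its linear system. Thus $|-K_Y|=\{D\}$.

**(c) $\Gamma$ contains an involution $\sigma$ that exchanges $E_i$ and $E_i'$ for each $i$.** This is clear from the definition.

**(d) $T$ lifts to a subgroup of $\Gamma$ that preserves each $E_i'$.** The surface $Y$ is obtained from $X$ by repeatedly blowing up nodes of the boundary, starting with $\Delta$, and then blowing up the nine boundary points $\sigma p_i$. An automorphism that fixes both branches of a node pointwise has identity differential there. It therefore lifts to the blow-up of the node and fixes the exceptional curve pointwise. By induction, $T$ lifts through all the blow-ups of nodes and fixes the whole boundary pointwise. In particular it fixes each $\sigma p_i$, which proves (d).

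## 4. Proof of the Theorem

For an ample class $L\in\operatorname{Pic}(Y)$, define positive integers
$$a(L)=\max_i\,L\cdot E_i,\qquad b(L)=\max_i\,L\cdot E_i',\qquad \|L\|=\max\{a(L),b(L)\}.$$

**Lemma 3.** *Let $L,M$ be ample classes with $a(L)\ge b(L)$ and $a(M)\le b(M)$. Then $L\cdot M\ge\|L\|\,\|M\|$.*

*Proof.* The classes $\bar L=\pi_*L$ and $\bar M=\pi_*M$ are nef by the projection formula. Since there are eighteen exceptional curves $E$,
$$L\cdot M=\bar L\cdot\bar M-\sum_E(L\cdot E)(M\cdot E)\ \ge\ \bar L\cdot\bar M-18\,\|L\|\,\|M\|. \tag{2}$$

Choose $i,j$ with $\|L\|=L\cdot E_i$ and $\|M\|=M\cdot E_j'$. Let $B_v$ and $B_w$ be the components of $B$ containing $p_i$ and $\sigma p_j$. Since $\pi^*B_v\ge E_i$ and $\pi^*B_w\ge E_j'$, we have
$$\bar L\cdot B_v\ge\|L\|,\qquad \bar M\cdot B_w\ge\|M\|.$$

By (T) and (1), there are two effective divisors in $|\bar L|$ whose multiplicities along $B_w$ differ by
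$$(\bar L\cdot B_v)\,|\det(v,w)|\ge19\,\|L\|.$$
One of them therefore contains $B_w$ with multiplicity at least $19\|L\|$. Intersecting it with the nef class $\bar M$ gives $\bar L\cdot\bar M\ge19\,\|L\|\,\|M\|$. Now apply (2). ∎

Fix an ample class $h\in\operatorname{Pic}(Y)$, and write $gh$ for $g_*h$.

**Lemma 4.** *For each constant $c$, only finitely many $g\in\Gamma$ satisfy $\|gh\|\le c$.*

*Proof.* For such $g$, the class $gh$ has degree between $1$ and $c$ on each of the eighteen exceptional curves. By (b), it has degree between $1$ and $h\cdot D$ on each component of $D$. These curves together generate $\operatorname{Pic}(Y)$, so there are finitely many possibilities for $gh$.

It remains to show that the stabilizer of $h$ in $\Gamma$ is finite. Its image in $O(\operatorname{Pic}Y)$ is finite, since $h^\perp$ is negative definite by the Hodge index theorem. Moreover, $\Gamma$ acts faithfully on $\operatorname{Pic}(Y)$. Indeed, an automorphism acting trivially descends to a projective transformation of $\mathbb P^2$ that fixes every $p_i$. It fixes three points on each side of the triangle, hence the whole triangle pointwise, and so it is the identity. ∎

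*Proof of the Theorem.* Put
$$A=\{g\in\Gamma:\ a(gh)>b(gh)\}.$$

*The set $A$ is almost invariant.* Fix $s\in\Gamma$. If exactly one of $g$ and $gs$ lies in $A$, then Lemma 3 applies to $gh$ and $gsh$, in one order or the other. It gives
$$\|gh\|\ \le\ \|gh\|\,\|gsh\|\ \le\ gh\cdot gsh\ =\ h\cdot sh .$$
By Lemma 4, only finitely many $g$ satisfy this.

*The set $A$ is infinite.* For $t\in T$ we have $b(th)=b(h)$ by (d). If $t\notin A$, then $\|th\|=b(h)$. By Lemma 4, all but finitely many elements of $T$ lie in $A$.

*The complement of $A$ is infinite.* By (c), $\sigma$ exchanges the functions $a$ and $b$. So $\sigma A$ is disjoint from $A$.

Thus $\Gamma$ has more than one end, and it contains $T\cong\mathbb Z^2$. By Lemma 1 it is not commensurable with an arithmetic group. Neither is its finite-index subgroup $\operatorname{Aut}(Y,D)$. Together with (a), this proves the Theorem. ∎

## 5. Complement: finite generation

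This section is not needed for the Theorem. Li and Torres remark that their groups are finitely generated, by [Li], because their period points are torsion [LT, Remark 4.6]. The same argument shows that **$\operatorname{Aut}(Y)$ is finitely generated for our surface.**

Let $\Lambda\subset\operatorname{Pic}(Y)$ be the orthogonal complement of the components of $D$. The *period point* is the restriction map $\phi\colon\Lambda\to\operatorname{Pic}^0(D)\cong\mathbb C^*$. Let $\operatorname{Adm}$ be the group of isometries of $\operatorname{Pic}(Y)$ that fix the classes of the components of $D$ and preserve the nef cone of a generic deformation of $(Y,D)$. We use two results.

- The group $\operatorname{Adm}$ acts on the effective nef cone of the generic deformation with a rational polyhedral fundamental domain [Li, Theorem 1.1(2)]. It is therefore finitely generated [Lo, §4].
- The image of $\operatorname{Aut}(Y,D)$ in $O(\operatorname{Pic}Y)$ is isomorphic to a quotient of the stabilizer of $\phi$ in $\operatorname{Adm}$ [GHK, Theorem 5.1].

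The action on $\operatorname{Pic}(Y)$ is faithful, by the proof of Lemma 4. So it suffices to show that $\phi^{42}=1$, for then $\phi$ has a finite orbit and its stabilizer has finite index.

Let $L=\pi^*N-\sum m_EE\in\Lambda$, where $N$ is a torus-invariant divisor. At each node of $B$, the bundle $\mathcal O(N)$ has a unique monomial generator. On a component $B_u$ with monomial coordinate $\xi$, the generators at $\xi=0$ and $\xi=\infty$ have the form $e$ and $\xi^de$, where $d=N\cdot B_u$. The points blown up on $B_u$ have coordinates $\xi_E$ with $\xi_E^{42}=1$. Their multiplicities $m_E$ sum to $d$, because $L\in\Lambda$.

Hence $e\prod(1-\xi/\xi_E)^{m_E}$, with the product taken over these points, trivializes $L$ on the strict transform of $B_u$. At both nodes it equals the monomial generator times a $42$nd root of unity. The $42$nd powers of these trivializations therefore glue around $D$, and $\phi(L)^{42}=1$.
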